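\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\F}{{\cal F}}

\begin{document}

\title{\bf Long-range pseudoscalar forces between unpolarised macroscopic
bodies at second order in the coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A light pseudoscalar coupled to fermion spins with strength $g$ is generally
held to act between unpolarised bodies only at order $g^4$, through the
exchange of two quanta. We show that a force is already present at order
$g^2$, because the second quantum can be a photon. We compute it for two
distant atoms at any temperature and boson mass, and for macroscopic bodies to
all orders in their linear electromagnetic response. It is repulsive between
an unpolarised body of any shape and its mirror image, and between any two
stratified plates with paramagnetic spins. For such plates we obtain the
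optimal material-independent upper bound. For the electron couplings allowed
by laboratory data, the pressure between copper plates a micron apart exceeds
that of the published $R^{-5}$ potentials by seven or more orders of
magnitude. It is still too small to give a new limit on $g$.
\end{abstract}

Precision measurements of the force between neutral bodies are a standard way
of looking for light bosons. They work well for scalars and vectors, whose
sources add coherently. A pseudoscalar couples to spin, and the potential due
to a single quantum averages to zero unless the bodies are polarised
\cite{MW}. Grifols and Tortosa \cite{GT} asked what survives the average. They
considered the exchange of two massless quanta between fermions of mass $M$
and obtained the potential $-g^4/(16\pi^3M^4R^5)$. The relativistic
calculation of Ferrer and Grifols \cite{FG} gave $+3g^4/(128\pi^3M^4R^5)$ for
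a derivative coupling and $-g^4/(64\pi^3M^2R^3)$ for a Yukawa coupling. Later
work treated massive bosons and other pairs of vertices \cite{AKLS}, found an
$R^{-3}$ potential for the QCD axion \cite{BR}, and included axion backgrounds
\cite{GYZ}. All these potentials are of fourth order in the new couplings.
They underlie the limits drawn from Casimir experiments \cite{KM}, and
proposals to reach second order in such experiments use polarised bodies
\cite{pol} or a background of axion dark matter \cite{BB}.

Our purpose here is to show that second order is reached without
polarisation, external field or background. We first treat two point-like
sources. We then derive the force between extended bodies, prove that it is
repulsive in two broad classes of configurations, and find how large the
choice of materials can make it. Finally we compare it with the fourth order
forces and with the Casimir force.

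The mechanism is simple. A spin that emits a pseudoscalar also carries a
magnetic moment. The magnetic interaction correlates the spin fluctuations of
two bodies, although the mean spin of each remains zero. The one-pseudoscalar
potential must be averaged in this correlated state, and there its average does
not vanish. In terms of diagrams, one of the two pseudoscalars of \cite{GT} is
replaced by a photon, and $g^4$ becomes $e^2g^2$.

Some ingredients are known. Pion-photon exchange is a familiar correction to
the nuclear force \cite{pig}. The magnetisation induced by an axion gradient,
and the resulting conversion into photons at the surface of a magnetic medium,
were studied for dark matter detection in \cite{BMTZ}. Our methods are those
of the theory of dispersion forces \cite{vdW,Lif,scat,KK}. To our knowledge,
the force itself has not been derived before.

We take non-relativistic matter with the interaction\footnote{We use
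Heaviside--Lorentz units with $\hbar=c=k_B=1$. The Yukawa and derivative
couplings both reduce to eq.~(\ref{L}) at first order in $\phi$. We assume no
direct $\phi F\tilde F$ coupling.}
\begin{equation}
{\cal L}_{int}=\psi^\dagger\vec\sigma\,\psi\cdot
\Big(\mu_f\vec B+\frac{g}{2M}\nabla\phi\Big)
=\mu_f\,\psi^\dagger\vec\sigma\,\psi\cdot(\vec B+\eta\nabla\phi),
\qquad \eta=\frac{g}{2M\mu_f},
\label{L}
\end{equation}
where $\mu_f$ is the magnetic moment of the fermion and $\phi$ has mass
$m\ge0$. For electrons $\eta^2=\alpha_g/\alpha$, with $\alpha_g=g^2/4\pi$.

The bodies are held fixed and are in equilibrium at temperature $T$, so the
force is minus the gradient of the free energy $\F$. We call a body
unpolarised if its Hamiltonian and its state are invariant under time
reversal. Its mean spin density then vanishes at every point. Sums over $n$
run over all integers, with
\[
\xi=2\pi T|n|,\qquad w=\sqrt{\xi^2+m^2},
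\]
and $T\sum_n$ becomes $\pi^{-1}\int_0^\infty d\xi$ at $T=0$.

Let two small neutral sources sit at $\vec R_1$ and $\vec R_2$, a distance $R$
apart, each in a state invariant under rotations and parity. Denote by
$\vec{\cal M}_i$ the total magnetic moment of source $i$, and by $\vec s_i$
the sum of $(g/2M)\vec\sigma$ over its fermions. In the dipole approximation
\begin{equation}
H_{int}=-\sum_{i=1,2}\left[\vec{\cal M}_i\cdot\vec B(\vec R_i)
+\vec s_i\cdot\nabla\phi(\vec R_i)\right].
\end{equation}
The electric dipole is omitted because parity forbids its correlation with
$\vec s_i$. The Euclidean propagators of $\vec B$ and $\nabla\phi$ are
$(p^2\delta_{jl}-p_jp_l)/(p^2+\xi^2)$ and $p_jp_l/(p^2+w^2)$. For $R\neq0$
their Fourier transforms are
\begin{equation}
G^\gamma_{jl}=(\partial_j\partial_l-\xi^2\delta_{jl})\frac{e^{-\xi R}}{4\pi R},
\qquad
G^\phi_{jl}=-\partial_j\partial_l\frac{e^{-wR}}{4\pi R}.
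\label{G}
\end{equation}
Note that $G^\phi=-G^\gamma$ when $\xi=m=0$. This is the relative sign of the
two dipole-dipole potentials stressed in \cite{DT}.

Integration over the fields gives
$e^{-\F/T}=\langle e^{X_\gamma+X_\phi}\rangle$, where
\[
X_\phi=\int_0^{1/T}\!d\tau\int_0^{1/T}\!d\tau'\;
\vec s_1(\tau)\cdot G^\phi(\tau-\tau')\,\vec s_2(\tau')
\]
and $X_\gamma$ is the same expression with $\vec{\cal M}_i$ and $G^\gamma$.
The average is time ordered and refers to the two isolated sources, with their
self-interactions included. The first cumulant vanishes, which is the usual
statement about single exchange. The second cumulant contains the cross term
$\langle X_\gamma X_\phi\rangle$. To evaluate it, define the mixed
polarisability $b_i$ by
\begin{equation}
\int_0^{1/T}d\tau\,e^{i\xi\tau}\,
\langle{\cal M}_i^j(\tau)\,s_i^l(0)\rangle=b_i(\xi)\,\delta^{jl}.
\end{equation}
It is real and of order $g$, and time reversal makes it even in the frequency.
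The cross term then contributes $-T\sum_nb_1b_2\tr(G^\gamma G^\phi)$ to $\F$.
With the first axis along $\vec R$, and with $x=\xi R$ and $y=wR$,
\begin{align*}
G^\gamma&=\frac{e^{-x}}{4\pi R^3}\,{\rm diag}\,(2+2x,\;-1-x-x^2,\;-1-x-x^2),\\
G^\phi&=\frac{e^{-y}}{4\pi R^3}\,{\rm diag}\,(-2-2y-y^2,\;1+y,\;1+y).
\end{align*}
The free energy due to one photon and one pseudoscalar is therefore
\begin{equation}
\F_{\gamma\phi}=\frac{T}{8\pi^2R^6}\sum_n b_1b_2\,e^{-x-y}
\left[(1+x)(2+2y+y^2)+(1+y)(1+x+x^2)\right].
\label{pair}
\end{equation}

For a localised free spin $\frac12$, the source considered in \cite{GT}, one
has $b=\eta\mu_f^2\,\delta_{n0}/T$ at lowest order. Two such spins give
\begin{equation}
\F_{\gamma\phi}=\frac{\mu_f^2\,g^2}{32\pi^2M^2}\,
\frac{(3+3mR+m^2R^2)\,e^{-mR}}{TR^6}
\;\longrightarrow\;\frac{3\,\alpha\,\alpha_g}{8M^4TR^6},
\label{spins}
\end{equation}
where the last form is for electrons and $m=0$. The expansion requires
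$\mu_f^2/R^3\ll T$. {\em The force is repulsive, needs no polarisation, and is
linear in $\alpha_g$.} It is also present at zero temperature. For $T=m=0$ and
non-degenerate ground states, at distances beyond the transition wavelengths,
eq.~(\ref{pair}) becomes
\begin{equation}
\F_{\gamma\phi}=\frac{b_1(0)b_2(0)}{8\pi^3R^7}
\int_0^\infty dx\,e^{-2x}(3+6x+5x^2+2x^3)
=\frac{5\,b_1(0)b_2(0)}{8\pi^3R^7}.
\label{CP}
\end{equation}

Dispersion forces are not additive, so one must ask whether the effect cancels
in dense matter. For $m=0$, and without retardation, there is an exact answer.
Take two finite unpolarised assemblies of localised spins of one species, with
arbitrary shapes and arbitrary internal Hamiltonians $H_1$ and $H_2$. Let
$V\ne0$ be their mutual magnetic dipole energy. By eq.~(\ref{G}) the total
Hamiltonian is $H_1+H_2+\lambda V$ with $\lambda=1-\eta^2$. The free energy
$\F(\lambda)$ is strictly concave, and $\F'(0)=\langle V\rangle_0=0$. Hence
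$\F(1)<\F(0)$, and for $0<\eta^2\le1$ concavity gives
\begin{equation}
\F(1-\eta^2)-\F(1)\;\ge\;\eta^2\,[\F(0)-\F(1)]\;>\;0 .
\label{concave}
\end{equation}
Pseudoscalar exchange thus removes at least a fraction $\eta^2$ of the
magnetic binding, however strongly correlated the spins of each body are.

We now restore retardation and the mass $m$, and allow for conduction and
orbital currents. As in Lifshitz theory \cite{Lif}, each body is described by
its linear response, and multiple scattering is summed to all orders. In the
gauge $A_0=0$ each frequency has the action
\begin{equation}
I=\frac12\int d^3r\left[\vec B\cdot\mu^{-1}\vec B
+\xi^2\vec A\cdot\varepsilon\vec A+(\nabla\phi)^2+w^2\phi^2
-2\eta\,\nabla\phi\cdot\nu\vec B\right],
\label{action}
\end{equation}
with $n=0$ understood as the limit $\xi\to0^+$. The permittivity $\varepsilon$
and the permeability $\mu$, taken at imaginary frequency, are real, symmetric
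and positive tensors. The last term follows from eq.~(\ref{L}), with
$\nu\vec B$ the spin magnetisation of the fermions that couple to $\phi$. In
terms of their spin susceptibility $\chi$, we have $\nu=\chi\mu^{-1}$. All
three tensors may depend arbitrarily on position. The medium also adds an
$O(g^2)$ term quadratic in $\nabla\phi$, which will be seen to affect the
force only at order $g^4$.

Let body 1 lie in $z<0$ and body 2 in $z>a$. We need the scattering formula
\cite{scat} with a pseudoscalar channel added, and derive it briefly to fix
the normalisation. Hold $\phi$ and the tangential part of $\vec A$ fixed on
the planes $z=0$ and $z=a$. For a wave vector $\vec k$ along the planes, put
\[
q=\sqrt{k^2+\xi^2},\qquad \kappa=\sqrt{k^2+w^2},\qquad
Q={\rm diag}\,(q,q,\kappa).
\]
The minimal action of an empty half-space is
$\frac12[\,q|A_{TE}|^2+(\xi^2/q)|A_{TM}|^2+\kappa|\phi|^2]$, where $A_{TE}$
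and $A_{TM}$ are the boundary values perpendicular and parallel to $\vec k$.
Rescale the boundary values so that this reads $\frac12u^\dagger u$. The
half-space that contains body $i$ then has minimal action
$\frac12u^\dagger L_iu$, with $L_i$ a Hermitian operator, in general not
diagonal in $\vec k$. Adding the minimal action of the gap, we find for the
two planes the kernel $K=K_0+{\rm diag}\,(L_1-1,L_2-1)$, where
\[
K_0=\begin{pmatrix}1+\coth Qa&-1/\sinh Qa\\-1/\sinh Qa&1+\coth Qa\end{pmatrix},
\qquad
K_0^{-1}=\frac12\begin{pmatrix}1&e^{-Qa}\\e^{-Qa}&1\end{pmatrix}.
\]
In terms of the reflection operators ${\cal R}_i=2(1+L_i)^{-1}-1$,
\[
K_0^{-1}K=\begin{pmatrix}1&-e^{-Qa}{\cal R}_2\\-e^{-Qa}{\cal R}_1&1\end{pmatrix}
\begin{pmatrix}\frac12(1+L_1)&0\\0&\frac12(1+L_2)\end{pmatrix}.
\]
Divide the partition function by that of empty space. The fluctuations inside
the gap cancel, and those inside the half-spaces do not depend on $a$. What
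depends on $a$ is
\begin{equation}
\F=\frac T2\sum_n\ln\det\left(1-{\cal R}_1e^{-Qa}{\cal R}_2e^{-Qa}\right),
\qquad
{\cal R}_i=\begin{pmatrix}r_i&\rho_i\\ \rho_i^\dagger&O(g^2)\end{pmatrix}.
\label{logdet}
\end{equation}
Here $r_i$ acts on the two photon polarisations, and $\rho_i=O(g)$ converts a
pseudoscalar into a photon. At $g=0$ the action is non-negative, so that
$L_i\ge0$ and
\begin{equation}
-1\le r_i\le1 .
\label{passive}
\end{equation}
For laterally infinite bodies, traces are taken per unit area.

To expand eq.~(\ref{logdet}) in $g$, write
$\hat r_i=e^{-qa/2}r_ie^{-qa/2}$ and
$\hat\rho_i=e^{-qa/2}\rho_ie^{-\kappa a/2}$. The determinant equals
\[
\det\begin{pmatrix}
1-\hat r_1\hat r_2-\hat\rho_1\hat\rho_2^\dagger&-\hat r_1\hat\rho_2+O(g^3)\\
-\hat\rho_1^\dagger\hat r_2+O(g^3)&1-\hat\rho_1^\dagger\hat\rho_2+O(g^4)
\end{pmatrix}.
\]
Take the Schur complement of the photon block and use the identity
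$1+\hat r_2(1-\hat r_1\hat r_2)^{-1}\hat r_1=(1-\hat r_2\hat r_1)^{-1}$. The
two terms bilinear in $\rho_1$ and $\rho_2$ are then complex conjugates, and
\begin{align}
\F&=\frac T2\sum_n\ln\det(1-\hat r_1\hat r_2)+\F_{\gamma\phi}+O(g^4),
\label{split}\\
\F_{\gamma\phi}&=-T\sum_n{\rm Re}\,
\tr\left[\hat\rho_2^\dagger\,(1-\hat r_1\hat r_2)^{-1}\hat\rho_1\right].
\label{general}
\end{align}
The first term of eq.~(\ref{split}) is the ordinary Casimir free energy,
computed from the true photon reflection operators of the isolated bodies. A
pseudoscalar emitted and absorbed by the same body is already counted in it.
The second term is the new interaction, in which one pseudoscalar crosses the
gap. In this term the $r_i$ may be taken at $g=0$.

Suppose that body 2 is the mirror image of body 1. The reflection
$z\to a-z$ leaves the tangential part of $\vec A$ unchanged and reverses the
pseudoscalar field. Hence $r_2=r_1\equiv r$ and $\rho_2=-\rho_1\equiv-\rho$.
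Using $2(1-\hat r^2)^{-1}=(1+\hat r)^{-1}+(1-\hat r)^{-1}$, we obtain
\begin{equation}
\F_{\gamma\phi}=\frac T2\sum_n\sum_\pm
\tr\left[e^{-\kappa a}\rho^\dagger W_\pm\,\rho\right],
\qquad W_\pm=(e^{qa}\pm r)^{-1}.
\end{equation}
Both $W_\pm$ are positive operators by eq.~(\ref{passive}). Differentiation
gives
\begin{equation}
-\frac{\partial\F_{\gamma\phi}}{\partial a}=\frac T2\sum_n\sum_\pm
\tr\left[\kappa e^{-\kappa a}\rho^\dagger W_\pm\,\rho
+e^{-\kappa a}\rho^\dagger W_\pm\,qe^{qa}\,W_\pm\,\rho\right]\ge0 ,
\label{mirror}
\end{equation}
because each term is the trace of a product of two non-negative operators.
Equality requires $\rho=0$ at every frequency. {\em The new force therefore
repels an unpolarised body from its mirror image, for any shape, separation,
temperature and boson mass, unless the body converts no pseudoscalars into
photons at all.}

The sign is opposite to that in the theorem of Kenneth and Klich and of Bachas
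\cite{KK}, by which the electromagnetic Casimir force between mirror images is
attractive. The reason is that a photon-pseudoscalar pair is odd under charge
conjugation. A mirror image made of antimatter would have $\rho_2=+\rho_1$ and
would be attracted.

For plates the force can be found explicitly, and mirror symmetry is not
needed. Let $\varepsilon$, $\mu$ and $\nu$ be scalars with arbitrary
dependence on depth, different for the two plates. This covers finite
thicknesses, coatings and multilayers. We assume that
\begin{equation}
0\le\nu\le1,\qquad\mbox{that is,}\qquad 0\le\chi\le\mu .
\label{para}
\end{equation}
In words, the spins respond paramagnetically, and the remaining susceptibility
$\mu-1-\chi$ is no smaller than that of a perfect diamagnet.

A TM wave has $\vec B$ perpendicular to $\nabla\phi$ and does not mix. For the
TE wave in plate 1, put $\vec A=\hat y\,A(z)e^{ikx}$ and
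$\phi=i\varphi(z)e^{ikx}$. Then $\nabla\phi^*\cdot\vec B=k\,(A\varphi^*)'$. At
$g=0$ the minimising fields with unit boundary values are
$\varphi=e^{\kappa z}$ and the decaying solution of
\begin{equation}
(A'/\mu)'=(k^2/\mu+\varepsilon\xi^2)\,A,\qquad A(0)=1 .
\label{ode}
\end{equation}
To first order in $g$, the change in the minimal action is the mixing term
evaluated on these fields. In the TE and $\phi$ channels this gives
\begin{equation}
L_1=\begin{pmatrix}Y/q&-\eta\bar\nu k/\sqrt{q\kappa}\\
-\eta\bar\nu k/\sqrt{q\kappa}&1\end{pmatrix}+O(g^2),
\qquad
\bar\nu=\int_{-\infty}^0\nu\,(Ae^{\kappa z})'\,dz,
\label{L1}
\end{equation}
with $Y=A'/\mu$ at $z=0$. Therefore
\begin{equation}
r=\frac{q-Y}{q+Y},\qquad
\rho=\eta\,\bar\nu\,\frac{k\,(1+r)}{2\sqrt{q\kappa}} .
\label{rho}
\end{equation}

The quantity $\bar\nu$ is a weighted average of $\nu$. Indeed,
eq.~(\ref{ode}) implies
$(AA'/\mu)'=A'^2/\mu+(k^2/\mu+\varepsilon\xi^2)A^2>0$, and $AA'/\mu$ vanishes
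at $z=-\infty$. So $AA'>0$ everywhere, and $A$ increases from 0 to 1. Thus
$(Ae^{\kappa z})'dz$ is a probability measure, and $0\le\bar\nu\le1$. It also
follows that $Y>0$ and $|r|<1$.

Plate 2 is the mirror image of some stratified plate in $z<0$, so
eq.~(\ref{rho}) holds for it with its own $r$ and $\bar\nu$ and with the sign
of $\rho$ reversed. For plates of area $S$, eq.~(\ref{general}) becomes
\begin{equation}
\frac{\F_{\gamma\phi}}{S}=\eta^2\,T\sum_n\int\frac{d^2k}{(2\pi)^2}\,
\frac{k^2}{q\kappa}\,C\,\frac{e^{-(q+\kappa)a}}{1-t},
\label{plates}
\end{equation}
where
\[
C=\tfrac14\,\bar\nu_1\bar\nu_2(1+r_1)(1+r_2),\qquad t=r_1r_2\,e^{-2qa}.
\]
The corresponding pressure is\footnote{As a check, take $m=0$ and dilute
half-spaces with $N$ sources per unit volume, so that $r_i\to0$ and
$\eta\bar\nu_i=Nb$. The $n=0$ term of eq.~(\ref{plates}) is then
$TN^2b^2/(32\pi a^2)$. At $T=0$ and constant $b$ the full expression is
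$N^2b^2/(48\pi^2a^3)$. Pairwise summation of eqs.~(\ref{spins}) and
(\ref{CP}) gives the same two values.}
\begin{equation}
P=\eta^2\,T\sum_n\int\frac{d^2k}{(2\pi)^2}\,\frac{k^2}{q}\,C\,
e^{-(q+\kappa)a}\left[\frac1{1-t}+\frac q\kappa\,\frac{1+t}{(1-t)^2}\right].
\label{P}
\end{equation}

Since $0\le C\le1$ and $|t|<1$, every mode contributes a non-negative amount.
The integrand increases with $C$ and with $t$, and decreases with $\kappa$.
It is therefore largest for $C=1$, $t=e^{-2qa}$ and $\kappa=q$, which yields
\begin{equation}
0\;\le\;P\;\le\;\frac{\eta^2T}{4\pi}\sum_n\int_\xi^\infty
\frac{(q^2-\xi^2)\,dq}{\sinh^2qa}
\;\le\;\eta^2\left[\frac{\pi T}{24\,a^3}+\frac{\zeta(3)}{4\pi^2a^4}\right].
\label{bound}
\end{equation}
In the last step we kept the $n=0$ term and bounded the others, which decrease
with $\xi$, by an integral over $\xi$. We also used
$\int_0^\infty x^2dx/\sinh^2x=\pi^2/6$ and
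$\int_0^\infty x^3dx/\sinh^2x=3\zeta(3)/2$.

The first upper bound on the coefficient of $\eta^2$ is optimal for every $a$
and $T$. To see this, take $m=0$ and homogeneous half-spaces, for which
$\bar\nu=\chi/\mu$ and $Y=\sqrt{k^2+\varepsilon\mu\xi^2}/\mu$. As
$\mu=1+\chi\to\infty$ at each frequency, with $\varepsilon$ fixed, both
$\bar\nu$ and $r$ tend to 1. The bound is then approached, by dominated
convergence. The limits $Ta\to\infty$ and $Ta\to0$ show that neither constant
on the right of eq.~(\ref{bound}) can be lowered. {\em The new force between
two stratified plates obeying eq.~(\ref{para}) is thus repulsive, and
eq.~(\ref{bound}) gives the most that any choice of layers can achieve.}

A lower bound follows from keeping only $n=0$. Take $m=0$ and two identical
homogeneous half-spaces with $\xi^2\varepsilon\to0$ as $\xi\to0$, as for
insulators and Drude metals. Then $r=(\mu-1)/(\mu+1)$ and
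$C=\chi^2/(\mu+1)^2$, in terms of static values. Expanding $1/(1-t)$ in
eq.~(\ref{plates}) and integrating term by term, we find
\begin{equation}
P\;\ge\;P_0=\frac{\eta^2T}{4\pi a^3}\left(\frac{\chi}{\mu+1}\right)^2
\sum_{j=1}^\infty\frac{r^{2j-2}}{j^2}.
\label{P0}
\end{equation}
For $Ta\gg1$ the terms left out are exponentially small.

So far the force has been defined at fixed photon reflection operators. One
may prefer to fix the bulk constants $\varepsilon$ and $\mu$. For a
homogeneous half-space the mixing term is a pure surface term, since
$\nabla\cdot\vec B=0$. The photon entry of eq.~(\ref{L1}) then has no
correction, and inversion of $1+L_1$ shows that $r$ is shifted by $\rho^2$.
Inserting this shift in the first term of eq.~(\ref{split}), we find the whole
$O(g^2)$ free energy of two identical half-spaces. It is given by
eq.~(\ref{plates}) with
\begin{equation}
e^{-\kappa a}\;\to\;e^{-\kappa a}-r\,e^{-qa}.
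\label{bulk}
\end{equation}
For $m=0$ each mode is multiplied by $1-r>0$. The force is then repulsive and
of order $g^2$ with this definition too.

Let us turn to magnitudes, taking $T=300$~K and a separation of $1\,\mu$m. For
two electron spins and $m=0$, the ratio of eq.~(\ref{spins}) to the magnitude
of the potential of \cite{GT} is\footnote{The published fourth order
potentials serve here only as benchmarks, and none of our derivations depends
on them. The two $R^{-5}$ results disagree with each other. For fixed spins
the cumulant used above reproduces neither, and gives
$-3(g/2M)^4/(16\pi^2TR^6)$, smaller than eq.~(\ref{spins}) by a factor
$\eta^2/2$.}
\begin{equation}
\frac{3\pi}{8}\,\frac{\alpha}{\alpha_g}\,\frac1{TR}\simeq\frac{0.07}{\alpha_g}.
\end{equation}
For the derivative and Yukawa potentials of \cite{FG} the ratios are
$0.2/\alpha_g$ and $4\times10^{-14}/\alpha_g$. Experiments with polarised
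electrons require $\alpha_g\lesssim10^{-16}$ \cite{Terrano}, and stellar
cooling requires $\alpha_g\lesssim10^{-26}$ \cite{RW}, so all three ratios are
large.

The same holds for two protons and a QCD axion of decay constant $f_a$. The
potential of \cite{BR} is $-\Lambda^2/(64\pi^3f_a^4R^3)$ with
$\Lambda\simeq15$~MeV \cite{GYZ}. With the hadronic axion coupling
$|g|=0.47M/f_a$ \cite{GdC}, eq.~(\ref{spins}) is about
$10^3\,(f_a/10^9\,{\rm GeV})^2$ times larger in magnitude, as long as
$mR\ll1$.

There is no astronomical effect. A sphere of radius $\ell$ has
$b(0)=4\pi\eta\,\ell^3\chi/(\mu+2)$. For two distant spheres obeying
eq.~(\ref{para}), with $m=0$ and $TR\gg1$, eq.~(\ref{pair}) gives at most
$6\eta^2T\ell_1^3\ell_2^3/R^6$. This is less than $\eta^2T$ however large the
spheres are.

In the laboratory the natural comparison is between plates. Most electron
spins in a solid are paired and respond weakly, whereas the fourth order
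potentials are customarily summed over all electrons. For copper, with the
free-electron Pauli susceptibility $\chi=1.2\times10^{-5}$, and for a soft
magnet with $\mu=1+\chi=100$, eq.~(\ref{P0}) gives
\begin{equation}
P_0^{\rm Cu}=1.6\times10^{-12}\,\alpha_g\;{\rm N/m^2},\qquad
P_0^{\rm magnet}=7\times10^{-2}\,\alpha_g\;{\rm N/m^2}.
\label{numbers}
\end{equation}
With the convention of eq.~(\ref{bulk}) the first number is unchanged and the
second is multiplied by $0.02$. The pressure found in \cite{GT} for thick
copper plates is $-1.4\times10^{-3}\alpha_g^2$~N/m$^2$. Even for copper, then,
the new force is the larger one whenever $\alpha_g<10^{-9}$. At
$\alpha_g=10^{-16}$ the two values in eq.~(\ref{numbers}) exceed that pressure
by seven and seventeen orders of magnitude.

The Yukawa potential of \cite{FG} is a stronger competitor. For plates of
thickness $d$ and electron density $n_e$ it gives the pressure
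$-(\alpha_g^2n_e^2/2M^2)\ln[(a+d)^2/(a^2+2ad)]$. This is
$-9\times10^{10}\alpha_g^2$~N/m$^2$ for $d=1$~mm and the density of copper.
The two values in eq.~(\ref{numbers}) exceed it for $\alpha_g$ below about
$2\times10^{-23}$ and $8\times10^{-13}$ respectively. Both ranges include
every coupling allowed by stellar cooling.

It remains to compare with the Casimir pressure between ideal conductors,
$P_{Cas}=-\pi^2/(240a^4)$. For electrons at $T=0$, eq.~(\ref{bound}) reads
\begin{equation}
\frac{P}{|P_{Cas}|}\le\frac{60\,\zeta(3)}{\pi^4}\,\frac{\alpha_g}{\alpha}
\simeq0.74\,\frac{\alpha_g}{\alpha}.
\end{equation}
No choice of layers can therefore compete with \cite{Terrano} unless pressures
of order $10^{-14}|P_{Cas}|$ can be resolved, and we claim no new limit on
$g$. The values in eq.~(\ref{numbers}) also rely on the Drude form of the
$n=0$ term, whose validity for metals is disputed experimentally \cite{BLD}.
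Eqs.~(\ref{mirror}), (\ref{P}) and (\ref{bound}) hold equally for the plasma
form.

In conclusion, the residual pseudoscalar force between unpolarised bodies
begins at order $g^2$, through the joint exchange of a pseudoscalar and a
photon. At any fixed separation it dominates two-pseudoscalar exchange once
the coupling is weak enough. It depends on composition through the spin
susceptibility, and it is repulsive between mirror images and between
stratified plates with paramagnetic spins. For such plates its largest
possible value is of order $\alpha_g/\alpha$ times the ideal Casimir pressure.

\end{document}
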